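# Neutrino Decays and the Largest Possible Reduction of Primordial Helium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the primordial helium abundance $Y_P$ can be lowered by decays which produce equal numbers of neutrinos and antineutrinos after weak decoupling. At low momentum, neutrino capture cancels against Pauli blocking of neutron decay. As a result the effect of the decay products is bounded by their energy density. For any excess of neutrinos, whatever its spectrum, flavour and time of injection, we find $\Delta Y_P\ge-0.086\,\Delta N_{\rm eff}$, and a soft excess reaches 90% of this limit. We then treat the decay $\nu_H\leftrightarrow\nu\phi$, including inverse decays and Pauli blocking, to first order in the parent abundance, and obtain a bound for every mass and lifetime. For relativistic decays of a parent with a thermal spectrum we find $\Delta Y_P\ge-0.008\,\Delta N_{\rm eff}$, independently of the lifetime. Such decays, which were proposed as a way of lowering helium substantially, can therefore lower it by less than 0.002. If they are flavour blind they always raise it.

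## I. Introduction

The three known neutrinos are lighter than 1 eV [1], but heavier neutral fermions may exist. In majoron models [2] such a state can decay into a light neutrino and a scalar or pseudoscalar,

$$\nu_H\to\nu\,\phi. \tag{1}$$

If this happens while the neutron fraction is freezing out, the decay products take part in the conversion of neutrons and protons.

Terasawa and Sato [3], Dolgov and Kirilova [4], and Dodelson, Gyuk and Turner [5] showed that decays into electron neutrinos can either raise or lower $Y_P$. Hannestad [6] solved the full Boltzmann equation for Eq. (1), with a tau neutrino of mass 0.1–1 MeV and lifetime above 0.1 s as the parent. He found that relativistic and semi-relativistic decays can lower $Y_P$ by 0.02–0.04.

The numerical methods have since improved greatly. Akita *et al.* [7] follow decays, inverse decays, flavour conversion and nucleosynthesis together. Hannestad and Tram [8] have solved the equations for Eq. (1), including perturbations, for eV-scale parents. Abundances have also been computed for prescribed non-thermal spectra [9]. The work closest to ours is that of Bond *et al.* [10], who computed numerically the linear response of the abundances to a distortion of given energy at a given time. These calculations give the yield of a specified model or distortion. To our knowledge none of them bounds the yield of a whole class of decays.

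Such a bound is useful because the parent must now be an additional species, and there is little room for one. The microwave background and baryon acoustic oscillations give $N_{\rm eff}=3.01\pm0.11$ [11]. That fit assumes the standard relation between $Y_P$ and $N_{\rm eff}$, so we use $\Delta N_{\rm eff}\lesssim0.2$ as an indicative limit. The standard helium prediction is $Y_P=0.2467$. The LBT project finds $0.2458\pm0.0013$ [12], while EMPRESS finds the lower value $0.2402\pm0.0040$ [13].

In the present paper we ask how much helium can be removed for a given $\Delta N_{\rm eff}$. Section II sets up the equations. In Section III we derive three inequalities, one for the weak rates and two for the decay kinetics. Section IV turns them into limits on $Y_P$, and Section V summarises the results and their range of validity.

## II. Necessary formalism

We use Born rates with infinitely heavy nucleons, and assume equal distributions of neutrinos and antineutrinos. The neutrinos are taken to have decoupled from weak scattering and annihilation. Their undisturbed distribution is $f_0=1/(e^x+1)$, where $x=p/T$ and $T\propto1/a$.

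Oscillations are fast and can be averaged [14], and matter effects are small below 1.5 MeV. Distortions $\delta f_i$ of the mass eigenstates therefore give

$$\delta f_{\nu_e}=\sum_i|U_{ei}|^2\delta f_i,\qquad |U_{ei}|^2\le0.68. \tag{2}$$

We measure energy densities in units of $\rho_1$, that of one standard neutrino species. The excess in electron neutrinos is

$$\mathcal E=\frac1I\int dx\,x^3\delta f_{\nu_e},\qquad I=\frac{7\pi^4}{120}. \tag{3}$$

Let $\Delta N(t)$ be the total excess in light neutrinos and new particles. The pressure of this system is at most a third of its energy density, so $\Delta N(t)$ cannot decrease. Hence $\Delta N(t)\le\Delta N_{\rm eff}$, the value after all decays.

For the decay in Eq. (1) we take a Majorana parent of mass $m$ and lifetime $\tau$, and massless daughters. Let $x$, $y$ and $z=x+y$ be the energies of $\nu$, $\phi$ and $\nu_H$ in units of $T$. Let $M=m/T$ and $q=(z^2-M^2)^{1/2}$. With the time variable $ds=m\,dt/(\tau T)$, the Boltzmann equations of Refs. [6,15] read

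$$zq\,\partial_sf_H=-\!\int\! dy\,\Lambda,\qquad x^2\partial_sf_\nu=\!\int\! dy\,\Lambda,\qquad \tfrac12y^2\partial_sf_\phi=\!\int\! dx\,\Lambda, \tag{4}$$

$$\Lambda=f_H(1-f_\nu)(1+f_\phi)-f_\nu f_\phi(1-f_H).$$

The integrals are taken at fixed $z$, $x$ and $y$ respectively, over the region $4xy\ge M^2$. If the daughter is $\nu_i$ with branching ratio $b_i$, the equation for $f_i$ contains $b_i\Lambda_i$ and the other two contain $\sum_ib_i\Lambda_i$. We define

$$P=\sum_ib_i|U_{ei}|^2\le0.68. \tag{5}$$

A coupling to $\nu_e$ gives $P=0.55$, and a flavour-blind coupling gives $P=1/3$.

Initially $M\to0$, $f_\nu=f_0$, $f_\phi=0$ and $f_H=\epsilon e^{-q}$. This is the dilute limit of a thermal parent with fugacity $\epsilon$. Its energy is $\Delta N_0=6\epsilon/I$.

We next need the neutron fraction $X$. Let $Q=1.2933$ MeV be the nucleon mass difference, and define

$$g(E)=|E|\sqrt{E^2-m_e^2}\;\;\text{for }|E|\ge m_e,\qquad g(E)=0\;\;\text{otherwise},$$

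and $n_F(E)=1/(e^{E/T_\gamma}+1)$. The six weak reactions can be written as one integral over a signed neutrino energy $\omega$ [16],

$$\dot X=-A\int_{-\infty}^{\infty}d\omega\,\omega^2g\,\big[XF(1-n_F)-(1-X)(1-F)\,n_F\big]. \tag{6}$$

Here $g$ and $n_F$ are evaluated at $Q+\omega$. For $\omega>0$, $F=f_{\nu_e}(\omega)$, and for $\omega<0$, $F=1-f_{\bar\nu_e}(-\omega)$. The neutron lifetime $\tau_n$ fixes $A=(1.636\,m_e^5\tau_n)^{-1}=0.0200\ {\rm s^{-1}MeV^{-5}}$.

Equation (6) is linear in $F$, and a charge-symmetric distortion changes $F$ by an odd function of $\omega$. It therefore adds exactly $-AIT^4K$ to $\dot X$, where

$$K=\frac1{IT}\int dx\,x^2\,\delta f_{\nu_e}\,w(xT), \tag{7}$$

$$w(p)=g(Q+p)\,\sigma(Q+p)-g(Q-p)\,\sigma(Q-p),\qquad \sigma=X+(1-2X)\,n_F. \tag{8}$$

Let $\bar X\le1/2$ be the solution for undisturbed neutrinos and the same expansion rate $H$. Let $\Gamma$ be the sum of the undisturbed $n\to p$ and $p\to n$ rates. Then $D=\bar X-X$ obeys

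$$\dot D=-\Gamma D+AIT^4K. \tag{9}$$

We take $Y_P=2X$ at the onset of nucleosynthesis, $t=t_N$, which occurs at a fixed temperature. Integration of Eq. (9) gives

$$\frac{\Delta Y_P}{Y_P}=-\int dT\,B\,K,\qquad B=\frac{AIT^3}{H\bar X(t_N)}\exp\Big(-\int_t^{t_N}\Gamma\,dt'\Big). \tag{10}$$

This is the analytic counterpart of the response function of Ref. [10].

The extra energy also raises $H$ by the fraction $\rho_1\Delta N/2\rho$, where $\rho$ is the total energy density. To first order this is equivalent to replacing $K$ by $K-\theta\,\Delta N$, with

$$\theta=\frac{\rho_1}{2\rho}\,\frac{H}{AIT^3}\,\frac{d\bar X}{dT}\ge0. \tag{11}$$

## III. Analytical results

We first consider the kernel $w$. The cross section for $\nu_en\to pe^-$ stays finite as $p\to0$. One might therefore expect very soft neutrinos to destroy neutrons at no cost in energy. However, the accompanying antineutrinos block neutron decay, and Eq. (8) shows that the two effects cancel at $p=0$. We now prove that for all $p$ and $T_\gamma$, and for $0\le X\le1/2$,

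$$w(p)\le\kappa\,p,\qquad \kappa=\kappa_0\,\sigma(Q+m_e),\qquad \kappa_0=\frac{g(2Q-m_e)}{Q-m_e}=5.338\ {\rm MeV}. \tag{12}$$

Write $g(E)=E^2-d(E)$. The function $d$ is even and lies between $0$ and $m_e^2$. For $E\ge m_e$ it is a series in $E^{-2}$ with positive coefficients, so it is decreasing and convex there. With $g_\pm=g(Q\pm p)$ we have

$$G(p)\equiv g_+-g_-=4Qp+d(Q-p)-d(Q+p). \tag{13}$$

Let $p_*=Q-m_e$. For $p\le p_*$, the difference $d(Q-p)-d(Q+p)$ is an odd power series in $p$ with positive coefficients. Thus $G/p$ increases up to $p_*$.

For $p\ge p_*$, the difference is at most $m_e^2-d(Q+p)$, with equality at $p_*$. This function is concave in $p$ and positive at $p=0$, so its ratio to $p$ decreases. The maximum of $G/p$ is therefore $G(p_*)/p_*=\kappa_0$.

The difference is negative only if $|Q-p|<m_e$. In that case $p>p_*$, and the difference is at least $-d(Q+p_*)=-0.133\ {\rm MeV}^2$. Altogether,

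$$5.00\ {\rm MeV}\le G(p)/p\le5.34\ {\rm MeV}\qquad\text{for all }p. \tag{14}$$

The factor $\sigma(E)$ is non-negative and non-increasing, and it is convex for $E>0$. For $p\ge m_e$, monotonicity gives

$$w\le G\,\sigma(Q+p)\le\kappa p.$$

For $p<m_e$, define $\bar E=Q+p(g_++g_-)/G$. Then $g_+(Q+p)=g_-(Q-p)+G\bar E$, so $Q+p$ is a weighted mean of $Q-p$ and $\bar E$. Convexity gives $w\le G\,\sigma(\bar E)$. Since $d\le m_e^2$,

$$\bar E-Q\ge\frac{2(Q^2-m_e^2)}{\kappa_0}=0.529\ {\rm MeV}>m_e.$$

Hence $\sigma(\bar E)\le\sigma(Q+m_e)$, which completes the proof of Eq. (12).

The inequality is nearly saturated. In the soft limit

$$w(p)/p\to\kappa_s\equiv2\,(g\sigma)'(Q), \tag{15}$$

which turns out to be within 12% of $\kappa$ throughout freeze-out.

At low $T_\gamma$, where $n_F$ becomes a step function, we have $w=XG$ for all $p<Q+m_e=1.80$ MeV. By Eq. (14), any excess below this threshold then adds

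$$\delta\lambda_{n\to p}=4Q\,AIT^4\,\mathcal E\,(1\pm0.033) \tag{16}$$

to the neutron destruction rate, whatever its spectrum. The pile-up of very soft neutrinos noted in Ref. [6] thus matters only through the energy it carries.

For a non-negative distortion, Eq. (12) gives $K\le\kappa\mathcal E$ at once. Inverse decays can also remove neutrinos, so the decay in Eq. (1) needs a separate argument. We work to first order in $\epsilon$, at fixed $m$ and $\tau$, and write

$$f_H=\epsilon e^{-z}u,\qquad f_\phi=\epsilon e^{-y}v,\qquad \delta f_i=b_i\,\delta f.$$

Using $1-f_0=e^xf_0$, we find

$$\Lambda=\epsilon\,\mu\,j,\qquad \mu=f_0(x)\,e^{-y},\qquad j=u(z)-v(y). \tag{17}$$

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and norm with weight $\mu\,dx\,dy$ on the region $4xy\ge M^2$. For any function $\psi(x)$, Eq. (4) gives

$$\int dx\,x^2\,\delta f\,\psi=\epsilon\int_0^sds'\,(\psi,j). \tag{18}$$

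Now consider

$$\mathcal N=\int dq\,q^2e^{-z}u^2+\tfrac12\int dy\,y^2e^{-y}v^2, \tag{19}$$

whose initial value is 2. We differentiate using Eq. (4), together with $q\,dq=z\,dz$ and $\partial_sz=(M/z)\,dM/ds$ at fixed $q$. This gives

$$\frac{d\mathcal N}{ds}=-2\|j\|^2+\frac{dM}{ds}\int dq\,q^2e^{-z}u^2\,\frac Mz\;\le\;-2\|j\|^2+\mathcal N\,\frac{dM}{ds}.$$

Multiplying by $e^{-M}$ and integrating, we obtain

$$\int_0^\infty ds\,e^{-M}\|j\|^2\le1. \tag{20}$$

At an earlier time, when $m/T=M'\le M$, the integral over $y$ gives

$$e^{M'}\|\psi\|^2=\int dx\,f_0\,\psi^2\,e^{M'-M'^2/4x}.$$

The largest value of the exponential for $M'\le M$ is

$$\Theta(x)=e^x\;\;(x\le M/2),\qquad \Theta(x)=e^{M-M^2/4x}\;\;(x>M/2).$$

The Cauchy–Schwarz inequality and Eq. (20) therefore turn Eq. (18) into

$$\Big|\int dx\,x^2\delta f\,\psi\Big|\le6T\epsilon\,\kappa_\psi,\qquad \kappa_\psi\equiv\frac{\sqrt s}{6T}\Big(\int dx\,f_0\,\Theta\,\psi^2\Big)^{1/2}. \tag{21}$$

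We can apply this directly to $\psi=w(xT)$. Alternatively we can write $w=\kappa p-r$ and apply it to $r$. In that case the linear term is bounded by $I^{-1}\int dx\,x^3\delta f\le\Delta N_{\rm eff}$. Since $\Delta N_0\le\Delta N_{\rm eff}$, the two choices give

$$K\le P\,\Delta N_{\rm eff}\,\min\{\kappa_w,\ \kappa+\kappa_r\}. \tag{22}$$

This holds for every mass and lifetime. The right-hand side increases with $m$ and with $m/\tau$.

For relativistic decays the dependence on the lifetime can be removed completely. We take the limit $M\to0$ at fixed $m/\tau$. The idea is to regard the decay channels as a network of conductances $\mu$. We then combine a trial flow, as in Thomson's principle, with the hypercircle argument of Prager and Synge [17].

Let $\langle\cdot,\cdot\rangle$ be the inner product on pairs $(u,v)$ whose squared norm is Eq. (19). Let $\chi=(u-\frac23,\,v-\frac23)$, so that initially $\chi_0=(\frac13,-\frac23)$. The constant shift does not change $j$. Equation (4) becomes

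$$\partial_s\chi=-L\chi,\qquad \langle\chi_1,L\chi_2\rangle=(j_1,j_2).$$

The operator $L$ is self-adjoint, non-negative and independent of $s$.

Define $\bar\chi=\int_0^s\chi\,ds'$, with components $(\bar u,\bar v)$, and $J=\int_0^sj\,ds'=\bar u(z)-\bar v(y)$. Then $L\bar\chi=\chi_0-\chi(s)$, and so

$$\|J\|^2=\langle\bar\chi,\chi_0\rangle-\int_0^sds'\,\langle\chi_0,e^{-L(s+s')}\chi_0\rangle\le\langle\bar\chi,\chi_0\rangle. \tag{23}$$

As a trial flow we take

$$J_0=(1+e^{-x})\,\beta,\qquad \beta=\frac{y^2}2-\frac{z^2}6+\frac z3,$$

so that $\mu J_0=e^{-z}\beta$. Direct integration, at fixed $z$, $y$ and $x$ respectively, gives

$$\int_0^zdy\,\beta=\frac{z^2}3,\qquad \int_0^\infty dx\,e^{-x}\beta=\frac{y^2}3,\qquad \int_0^\infty dy\,e^{-y}\beta=1-\frac{x^2}6. \tag{24}$$

The first two relations imply

$$(J,J_0)=\tfrac13\int dz\,z^2e^{-z}\bar u-\tfrac13\int dy\,y^2e^{-y}\bar v=\langle\bar\chi,\chi_0\rangle.$$

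Equation (23) is thus $\|J\|^2\le(J,J_0)$, or equivalently

$$\big\|J-\tfrac12J_0\big\|\le\tfrac12\|J_0\|. \tag{25}$$

However many decays and inverse decays have occurred, the net flow stays inside this fixed ball. Its size is given by

$$\|J_0\|^2=\int dx\,(e^{-x}+e^{-2x})\Big[\Big(1-\frac{x^2}6\Big)^2+\frac{(x-5)^2}9+\frac49\Big]=\frac{739}{144}.$$

It follows from Eq. (25) that $(w,J)\le\frac12(w,J_0)+\frac12\|w\|\,\|J_0\|$. Using Eq. (18) and the last relation in Eq. (24), we obtain, for every lifetime,

$$K\le P\,\Delta N_0\,\kappa_{\rm rel},\qquad \kappa_{\rm rel}=\frac1{12T}\bigg[\int dx\,w\,e^{-x}\Big(1-\frac{x^2}6\Big)+\Big(\frac{739}{144}\int dx\,f_0w^2\Big)^{1/2}\bigg]. \tag{26}$$

## IV. Nucleosynthesis effects

Suppose first that $\delta f_{\nu_e}\ge0$. Whenever $D>0$ we have $X<\bar X\le1/2$, so Eq. (12) applies. Since $\kappa$ increases with $X$, Eq. (9) then gives

$$\dot D\le-\Gamma D+AIT^4\kappa(\bar X)\,\mathcal E.$$

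Gronwall's inequality for the positive part of $D$ yields

$$\Delta Y_P\ge-C\,\max_t\mathcal E,\qquad C=Y_P\int dT\,B\,\kappa. \tag{27}$$

This holds at fixed expansion history for a distortion of any size. The remaining bounds are of first order, so in them $w$ is evaluated at $X=\bar X$.

To evaluate the constants we follow the semi-analytic approach of Ref. [18]. We set $T_\gamma=T$ and $H=0.677\,(T/{\rm MeV})^2\,{\rm s}^{-1}$, which gives

$$s=0.492\,\frac{m}{\rm MeV}\,\frac{\rm s}{\tau}\,\Big(\frac{T}{\rm MeV}\Big)^{-3}.$$

In $\Gamma$ only, we use $g\simeq E^2-m_e^2/2$. The Sommerfeld expansion then terminates, and

$$\Gamma=A\coth\frac Q{2T}\Big[\frac{7\pi^4}{15}QT^4-\frac{\pi^2}6m_e^2QT^2+\frac{Q^5}{30}-\frac{m_e^2Q^3}6\Big]. \tag{28}$$

Below 0.2 MeV we use $\Gamma=1/\tau_n$. With $X_{\rm eq}=1/(e^{Q/T}+1)$,

$$\bar X(T)=X_{\rm eq}(T)+\int_T^\infty dT'\,\frac{dX_{\rm eq}}{dT'}\exp\Big(-\int_T^{T'}\frac{\Gamma\,dT''}{HT''}\Big). \tag{29}$$

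We fix $t_N$ by $2\bar X=0.247$, which corresponds to $T\simeq0.05$ MeV.

Table I lists the resulting functions. The integrals were done by hand, with Simpson's rule in $T$ and the trapezoidal rule in $x$. Temperatures above 1.6 MeV contribute about 1%.

**Table I.** The functions entering the bounds. $B$ is in MeV$^{-2}$, while $T$, $\theta$ and the $\kappa$'s are in MeV. The last two columns are for $m=1$ MeV and $\tau=1$ s, and scale as $\tau^{-1/2}$. Entries marked by a dash are not needed.

| $T$ | $\bar X$ | $B$ | $\theta$ | $\kappa$ | $\kappa_s$ | $\kappa_{\rm rel}$ | $\kappa_w$ | $\kappa_r$ |
|---|---|---|---|---|---|---|---|---|
| 0.05 | 0.120 | 0.070 | – | 0.64 | 0.62 | 0.16 | – | 4.6 |
| 0.1 | 0.154 | 0.109 | – | 0.82 | 0.80 | 0.20 | – | 1.0 |
| 0.2 | 0.165 | 0.204 | 0.15 | 0.88 | 0.84 | 0.22 | 6.9 | 0.37 |
| 0.4 | 0.181 | 0.367 | 0.125 | 1.00 | 0.89 | 0.24 | 1.42 | 0.39 |
| 0.6 | 0.204 | 0.452 | 0.104 | 1.24 | 1.10 | 0.27 | 0.63 | 0.38 |
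| 0.8 | 0.231 | 0.433 | 0.081 | 1.51 | 1.38 | 0.32 | 0.39 | 0.34 |
| 1.0 | 0.257 | 0.327 | 0.061 | 1.74 | 1.63 | 0.35 | 0.27 | 0.30 |
| 1.2 | 0.281 | 0.192 | 0.045 | 1.92 | 1.82 | 0.37 | 0.20 | 0.25 |
| 1.4 | 0.302 | 0.084 | 0.034 | 2.07 | 1.98 | 0.39 | 0.16 | 0.21 |
| 1.6 | 0.320 | 0.027 | 0.026 | 2.18 | 2.09 | 0.41 | 0.13 | 0.18 |

Let $C_s$, $C_{\rm rel}$ and $C_H$ be defined like $C$, with $\kappa$ replaced by $\kappa_s$, $\kappa_{\rm rel}$ and $\theta$. We find

$$C=0.146,\qquad C_s=0.134,\qquad C_{\rm rel}=0.031,\qquad C_H=0.0137. \tag{30}$$

In $C_H$, the range $T<0.2$ MeV contributes $Y_P(\rho_1/2\rho)\ln[\bar X(0.2\,{\rm MeV})/\bar X(t_N)]$, with $\rho_1/2\rho\simeq0.07$.

The same approximations can be checked against three known results:

- They give $\partial\ln Y_P/\partial\ln\tau_n=0.72$, compared with 0.73 from a full calculation [19].
- They give $\partial Y_P/\partial N_{\rm eff}=0.0137$, compared with 0.0134 [19].
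- For a rise in the $\nu_e$ temperature, $\delta f_{\nu_e}\propto xf_0(1-f_0)$, Eq. (10) gives $\Delta Y_P=-0.031\,\mathcal E$. Fields, Dodelson and Turner [20] found numerically $\delta X=-0.1\,\delta T/T$, with $Y_P\simeq1.33X$. This corresponds to $-0.033\,\mathcal E$.

We therefore estimate that the constants are accurate to about 10%.

We can now include the expansion rate in the bound for a pure excess. If all $\delta f_i\ge0$, Eq. (2) gives $\mathcal E\le0.68\,\Delta N(t)$. To first order,

$$\Delta Y_P\ge Y_P\int dT\,B\,(\theta-0.68\,\kappa)\,\Delta N(T).$$

Since $\Delta N$ does not decrease with time, it is a superposition of steps of total height at most $\Delta N_{\rm eff}$. The bracket is negative for all $T\ge0.2$ MeV. A step later than this lowers $Y_P$ by at most 0.003 per unit height. The worst case is thus a step before freeze-out, and

$$\boxed{\ \Delta Y_P\ge(C_H-0.68\,C)\,\Delta N_{\rm eff}=-0.086\,\Delta N_{\rm eff}\ } \tag{31}$$

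for any spectrum, flavour composition and injection history.

This limit is nearly optimal. Take a free-streaming excess $\delta f_1=1/2$ for $x<x_0$, which the exclusion principle allows, and let $x_0\to0$. By Eq. (15),

$$\Delta Y_P=(C_H-0.68\,C_s)\,\Delta N_{\rm eff}=-0.077\,\Delta N_{\rm eff}. \tag{32}$$

The best possible coefficient therefore lies between 0.077 and 0.086. We do not claim that a simple decay produces this spectrum.

Two observational consequences follow. First, an excess which explains the central EMPRESS deficit of 0.0065 must carry $\Delta N_{\rm eff}\gtrsim0.07$. Second, the LBT value requires $\Delta Y_P>-0.0035$ at two standard deviations. This limits a soft excess of $\nu_1$ present throughout freeze-out to $\Delta N_{\rm eff}\lesssim0.05$.

Sub-MeV neutrinos are sometimes treated as inert radiation [21]. If they are present during freeze-out, this gives the wrong sign. Even a flavour-blind soft excess has $\Delta Y_P=(C_H-C_s/3)\Delta N_{\rm eff}=-0.031\,\Delta N_{\rm eff}$.

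We turn to the decay in Eq. (1), with inverse decays included. Equation (22) gives

$$\Delta Y_P\ge C_H\Delta N_0-C_mP\,\Delta N_{\rm eff},\qquad C_m=Y_P\int dT\,B\min\{\kappa_w,\ \kappa+\kappa_r\}. \tag{33}$$

For $m\le1$ MeV, Table I and the monotonicity of Eq. (22) give $C_m\le0.07$ if $m/\tau\le1$ MeV/s, and $C_m\le0.17$ if $m/\tau\le10$ MeV/s. The second region contains all the masses and lifetimes studied in Ref. [6].

In the relativistic limit, $\Delta N=\Delta N_0$ throughout nucleosynthesis. Equation (26) then gives the much stronger result

$$\boxed{\ \Delta Y_P\ge(0.0137-0.031\,P)\,\Delta N_0\ge-0.008\,\Delta N_{\rm eff}\ } \tag{34}$$

for every lifetime and every set of branching ratios.

For $\Delta N_{\rm eff}\le0.2$, helium can be lowered by at most 0.0016, a quarter of the EMPRESS deficit. If $P\lesssim0.4$, which includes flavour-blind decays, the sign is fixed: helium is raised for every lifetime.

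There is no conflict with the large reductions found in Ref. [6]. The parent there had a full thermal abundance. It was one of the three standard neutrinos, so its initial energy did not speed up the expansion. The daughters also remained electron neutrinos, so that $P=1$. None of these conditions can be met today.

## V. Conclusion

We have bounded the amount by which neutrino-producing decays can lower the primordial helium abundance. Earlier calculations established the effect for particular masses, lifetimes and spectra. Equation (31) covers every charge-symmetric excess at once, and is optimal to within about 10%. Equations (33) and (34) extend the analysis to the decay $\nu_H\leftrightarrow\nu\phi$, where inverse decays also deplete the spectrum. For relativistic decays the bound does not depend on the lifetime, and it leaves no room for a substantial reduction of helium.

The inequalities of Section III are derived for the equations stated there, while the constants in Section IV are approximate. Equations (31)–(34) are of first order in the extra energy density. For the decay, this means neglecting Bose stimulation and the feedback of the distortion on the inverse decays. The latter can matter when $\epsilon s\gtrsim1$.

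We have also neglected weak scattering, which Refs. [6,7] include. A neutrino present at $T=0.8$ MeV has roughly a 7% chance of scattering later if $p=T$, and a 20% chance if $p=3T$. Corrections of this relative size to $C_{\rm rel}$ would not change the conclusion that the reduction is small. They would shift the value of $P$ below which the sign is fixed.

Finally, we do not expect Eq. (33) to be sharp, and it does not by itself exclude the EMPRESS deficit for masses near 1 MeV. A lifetime-independent bound at finite mass remains an open problem.

## References

[1] KATRIN Collaboration, Science **388**, 180 (2025).

[2] Y. Chikashige, R. N. Mohapatra and R. D. Peccei, Phys. Rev. Lett. **45**, 1926 (1980).

[3] N. Terasawa and K. Sato, Phys. Lett. B **185**, 412 (1987).

[4] A. D. Dolgov and D. P. Kirilova, Int. J. Mod. Phys. A **3**, 267 (1988).

[5] S. Dodelson, G. Gyuk and M. S. Turner, Phys. Rev. D **49**, 5068 (1994).

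[6] S. Hannestad, Phys. Rev. D **57**, 2213 (1998), hep-ph/9711249.

[7] K. Akita, M. Escudero, O. Ihnatenko and M. Ovchynnikov, arXiv:2609.31833.

[8] S. Hannestad and T. Tram, arXiv:2612.22228.

[9] C. J. Smith, G. M. Fuller and M. S. Smith, arXiv:0812.1253; G. Barenboim *et al.*, arXiv:2504.07178.

[10] J. R. Bond *et al.*, arXiv:2403.19038.

[11] S. Goldstein and J. C. Hill, arXiv:2603.13226.

[12] E. D. Skillman *et al.*, arXiv:2601.22232; T.-H. Yeh *et al.*, arXiv:2601.22239.

[13] H. Yanagisawa *et al.*, arXiv:2506.24050.

[14] J. Froustey, C. Pitrou and M. C. Volpe, JCAP **12**, 015 (2020).

[15] G. D. Starkman, N. Kaiser and R. A. Malaney, Astrophys. J. **434**, 12 (1994).

[16] S. Weinberg, *Gravitation and Cosmology* (Wiley, 1972), Ch. 15.

[17] W. Prager and J. L. Synge, Quart. Appl. Math. **5**, 241 (1947). For Thomson's principle see P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (MAA, 1984).

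[18] J. Bernstein, L. S. Brown and G. Feinberg, Rev. Mod. Phys. **61**, 25 (1989).

[19] C. Pitrou, A. Coc, J.-P. Uzan and E. Vangioni, Phys. Rep. **754**, 1 (2018).

[20] B. D. Fields, S. Dodelson and M. S. Turner, astro-ph/9210007.

[21] S. Chang, S. Ganguly, T. H. Jung, T.-S. Park and C. S. Shin, arXiv:2401.00687.
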